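\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}

\begin{document}

\title{Deodhar's Inequality and Sums of R-polynomials\\ in Arbitrary Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deodhar's inequality says that at least $d$ edges of the Bruhat graph leave
the bottom of a Bruhat interval of length $d$. The number of these edges is
the linear coefficient, in powers of $q-1$, of a sum of Kazhdan-Lusztig
R-polynomials. We prove a lower bound for every coefficient of this sum, in
every Coxeter group, in terms of $d$ and the number of edges. We determine
when the bound is attained. As applications we obtain a test for rational
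smoothness in Weyl groups that uses any one coefficient in a wide range, and a
Deodhar inequality relative to a reflection subgroup. The latter extends a
purity theorem of Gaetz and Gao to groups that have no Schubert varieties.
The proofs are combinatorial.
\end{abstract}

\section{Statement of Results}

The main theorems are collected here and proved in Section~\ref{proofs}.
Section~\ref{subgroups} contains an application to reflection subgroups.

Let $(W,S)$ be a Coxeter system with $S$ finite, length function $l$ and
Bruhat order $\leqslant$. Let $\Phi^+$ be the set of positive roots in the
geometric representation $V$, and let $r_\beta$ be the reflection in $\beta$.
The \textit{Bruhat graph} has an edge $y\to r_\beta y$, with \textit{label}
$\beta\in\Phi^+$, whenever $y<r_\beta y$. All paths will be directed. The
\textit{height} of an edge $y\to y'$ is the integer
$\frac12(l(y')-l(y)-1)$.

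Fix $w\in W$. For $x\leqslant w$ put
\[ E(x)=\{\beta\in\Phi^+\mid x<r_\beta x\leqslant w\},\qquad
   d=l(w)-l(x),\qquad \delta_{x,w}=|E(x)|-d. \]
Deodhar~\cite{Deodhar} conjectured that the \textit{defect} $\delta_{x,w}$ is
nonnegative. Carrell and Peterson~\cite{Carrell} and Polo~\cite{Polo} proved
this for Weyl groups using Schubert varieties. Dyer~\cite{DyerNil} proved it
for all Coxeter groups using the nil Hecke ring.

Let $R_{x,y}$ and $P_{x,y}$ be the polynomials of Kazhdan and
Lusztig~\cite{KL}. We will study
\[ F_{x,w}=\sum_{x\leqslant y\leqslant w}R_{x,y}=\sum_{k=0}^d f_k\,(q-1)^k,
   \qquad D_{x,w}=F_{x,w}-q^d. \]
For a Weyl group, $F_{x,w}$ counts the $\mathbb{F}_q$-points of the transversal
slice at $x$ in the Schubert variety of $w$. In any Coxeter group we call $w$
\textit{rationally smooth at} $x$ if $P_{y,w}=1$ for all $y\in[x,w]$.
By~\cite{KL} this means that $D_{y,w}=0$ for all these $y$, and in that case
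$f_k=\binom dk$.

One always has $f_0=1$ and $f_1=|E(x)|$. So Deodhar's inequality reads
$f_1\geqslant\binom d1$. Kobayashi~\cite{Kobayashi} studied it from this point
of view, and for crystallographic groups he related $f_2$ to rational
singularities. This leaves the problem of bounding $f_k$ for $k\geqslant3$.
We solve it for all Coxeter groups, with a correction term that measures the
effect of the defect on each coefficient. As far as we know this term is new
even for symmetric groups.

Write $f\succeq g$ if $f-g$ has nonnegative coefficients as a polynomial in
$q-1$.

\begin{theorem}\label{main}
Let $x<w$ in any Coxeter group, and let $m=\lfloor\frac{d-1}2\rfloor$,
$m'=\lceil\frac{d-1}2\rceil$. Then $\delta_{x,w}\geqslant0$ and
\begin{equation}\label{bound}
  D_{x,w}\succeq\tfrac12\,\delta_{x,w}\,(q-1)(q^{m}+q^{m'}).
\end{equation}
That is, for every $k\geqslant1$,
\[ f_k\geqslant\binom dk+\frac{\delta_{x,w}}2
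   \left(\binom m{k-1}+\binom{m'}{k-1}\right). \]
\end{theorem}

We do not assume Deodhar's inequality, so the argument includes an elementary
proof of it. The extremal intervals have a simple description.

\begin{theorem}\label{equality}
The two sides of (\ref{bound}) are equal if and only if $P_{y,w}=1$ for all
$x<y\leqslant w$ and $P_{x,w}$ has no term $q^i$ with $0<i<m$.
\end{theorem}

\begin{example}
Equality holds for all intervals of length $3$. It also holds in the symmetric
group $S_n$, $n\geqslant4$, for
\[ x=(1,n-1,n-2,\dots,2,n),\qquad w=(n-1,n,n-2,n-3,\dots,3,1,2). \]
Indeed $x$ is a maximal singular point, $d=2n-5$ and $P_{x,w}=1+q^{n-3}$;
see~\cite{BW}. So (\ref{bound}) is attained with nonzero defect for every odd
$d\geqslant3$.
\end{example}

The defect can decrease when one moves down in the Bruhat order. The polynomial
$D_{x,w}$ behaves better.

\begin{theorem}\label{monotone}
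If $x\to y$ is an edge of height $h$ and $y\leqslant w$, then
$D_{x,w}\succeq(q-1)\,q^h\,D_{y,w}$.
\end{theorem}

Let $\rho$ be the least number of edges in a path from $x$ to some
$y\leqslant w$ with $\delta_{y,w}>0$. If there is no such $y$, let
$\rho=\infty$.

\begin{theorem}\label{range}
We have $f_k=\binom dk$ for $k\leqslant\rho$. If $\rho$ is finite, then
\[ f_k>\binom dk\qquad\text{for}\qquad
   \rho+1\leqslant k\leqslant\left\lceil\frac{d+\rho+1}2\right\rceil. \]
\end{theorem}

Applied to all elements of $[x,w]$, this recovers the criterion of Carrell and
Peterson~\cite{Carrell}: $w$ is rationally smooth at $x$ if and only if
$\rho=\infty$. The \textit{Lookup Conjecture} of Boe and Graham~\cite{BG}
asserts that $\rho$ is always $0$, $1$ or $\infty$. Gaetz and Gao~\cite{GG}
recently proved it for finite Weyl groups and in type $\widetilde A_n$.
Their result and Theorem~\ref{range} give the following test.

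\begin{corollary}\label{single}
Let $W$ be a finite Weyl group or of type $\widetilde A_n$. Choose any one $k$
with $2\leqslant k\leqslant\frac d2+1$. Then $w$ is rationally smooth at $x$
if and only if $f_k=\binom dk$.
\end{corollary}

By Theorem~\ref{range}, the conclusion of Corollary~\ref{single} holds in a
given Coxeter group exactly when the Lookup Conjecture does. We do not settle
that conjecture for general Coxeter groups.

The proofs use a family of polynomials $F_C(y)$, indexed by the chambers $C$ of
a hyperplane arrangement, which interpolates between $1$ and $F_{y,w}$. Its
existence follows from Dyer's path formula for the
R-polynomials~\cite{DyerShell}, read as a Yang-Baxter equation as in Brenti,
Fomin and Postnikov~\cite{BFP}. The main new point is
Proposition~\ref{krull}, which says that the degree of $F_C(y)$ rises by at
most one when $C$ crosses a wall. It takes the place of Krull's principal ideal
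theorem, which is not available when there is no Schubert variety.

\section{Proofs}\label{proofs}

Let $N(y)=\{\beta\in\Phi^+\mid r_\beta y<y\}$. Give an edge of height $h$ the
\textit{weight} $(q-1)q^h$, and give a path the product of the weights of its
edges. A path from $y$ to $z$ with $k$ edges has weight of degree
$\frac12(l(z)-l(y)+k)$. We will use two results of Dyer.

First, for any reflection order on $\Phi^+$, the polynomial $R_{y,z}$ is the
sum of the weights of the paths from $y$ to $z$ with increasing labels. See
\cite{DyerShell} or \cite[Theorem~5.3.4]{BB}. The reverse of a reflection order
is a reflection order, so the same is true with decreasing labels.

Second, let $U$ be a subspace of $V$, and let $W_U$ be the group generated by
the $r_\beta$ with $\beta\in\Phi^+\cap U$. It is a Coxeter group with exactly
these reflections. Each coset $W_Uy$ has a unique shortest element $y_0$, and
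$g\mapsto gy_0$ identifies the labeled Bruhat graph of $W_U$ with the subgraph
induced on the coset~\cite{DyerRefl,DyerGraph}. In particular $N(gy_0)\cap U$
is the inversion set of $g$ in $W_U$. We write $l_U$ and $\leqslant_U$ for the
length and the Bruhat order transported to the coset. Note that
$y\leqslant_Uz$ implies $y\leqslant z$. If $U$ is a plane spanned by roots,
then $W_U$ is dihedral, and its two reflection orders are the two angular
orders on $\Phi^+\cap U$.

\medskip
Let $I=\{y\mid y\leqslant w\}$ and let $A=\bigcup_{y\in I}E(y)$. By a
\textit{chamber} we mean a chamber of the finite arrangement of hyperplanes
$\beta^\perp\subset V^*$, $\beta\in A$. Let $N(C)$ be the set of $\beta\in A$
that are negative on the chamber $C$. Fix $\xi\in V^*$ positive on $\Phi^+$,
and let $C_+$ be its chamber. The positive roots that are negative on $u\xi$
are those of $N(u)$. We call $(C,\beta)$ an \textit{exit} if $\beta\in A$ is
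positive on $C$ and $\beta^\perp$ is a wall of $C$.

\begin{proposition}\label{family}
There are unique polynomials $F_C(y)$, for $y\in I$ and $C$ a chamber, such
that $F_{C_+}(y)=1$ and the following holds. If $(C,\beta)$ is an exit and
$C'$ is the chamber across this wall, then
\begin{equation}\label{cross}
 F_{C'}(y)=\begin{cases}
   F_C(y)+(q-1)q^hF_C(r_\beta y)&\text{if $\beta\in E(y)$,}\\
   F_C(y)&\text{otherwise,}\end{cases}
\end{equation}
where $h$ is the height of $y\to r_\beta y$. Moreover $F_{-C_+}(y)=F_{y,w}$.
\end{proposition}

\begin{proof}
Formula (\ref{cross}) defines a unipotent operator $B_\beta$ on functions on
$I$. Attach $B_\beta$ to the crossing from $C$ to $C'$, and its inverse to the
reverse crossing. We must show that the product along a closed gallery is the
identity. The $2$-skeleton of the zonotope dual to the arrangement is simply
connected, so it is enough to go around a face of codimension two. The roots of
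$A$ that vanish on this face lie in a plane $U$. List them in angular order as
$\beta_1,\dots,\beta_p$. The required identity is the Yang-Baxter equation
\[ B_{\beta_1}\cdots B_{\beta_p}=B_{\beta_p}\cdots B_{\beta_1}. \]
The $(y,z)$ entries of the two sides are the weighted sums over increasing and
over decreasing paths from $y$ to $z$ in $W_Uy$. By Dyer's formula in $W_U$,
these two sets contain equally many paths with $k$ edges, for each $k$. The
weight depends only on $y$, $z$ and $k$, so the entries agree.

Choose a generic $\xi'\in V^*$ that is positive on $\Phi^+$. The segment from
$\xi$ to $-\xi'$ crosses the hyperplanes in the order of the ratios
$\xi(\beta)/\xi'(\beta)$. This order on $A$ extends to a reflection order, by
breaking ties lexicographically as in \cite[Section~5.2]{BB}. Now Dyer's
formula gives $F_{-C_+}(y)=\sum_{z\in I}R_{y,z}$.
\end{proof}

A minimal gallery between two chambers crosses just the hyperplanes that
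separate them, once each. Therefore:
\begin{enumerate}
\item[(a)] If $N(C)\subseteq N(C')$ then $F_{C'}(y)\succeq F_C(y)\succeq1$.
\item[(b)] For fixed $y$, the polynomial $F_C(y)$ depends only on
  $N(C)\cap E(y)$.
\end{enumerate}
It is convenient to put $c_C(y)=l(y)+2\deg F_C(y)$. By (a) there is no
cancellation in (\ref{cross}), so its first case gives
\begin{equation}\label{trop}
  c_{C'}(y)=\max\bigl(c_C(y),\;c_C(r_\beta y)+1\bigr).
\end{equation}

\begin{proposition}\label{krull}
If $(C,\beta)$ is an exit and $\beta\in E(y)$, then
\begin{equation}\label{key}
  c_C(r_\beta y)\leqslant c_C(y)+1.
\end{equation}
Equivalently, $h+\deg F_C(r_\beta y)\leqslant\deg F_C(y)$, where $h$ is the
height of $y\to r_\beta y$.
\end{proposition}

The proof needs three lemmas. We will use the following coordinates on a
dihedral group with generators $s,t$ and order $2M\leqslant\infty$. For
$n\geqslant0$ the alternating words $sts\cdots$ and $tst\cdots$ of length $n$
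have \textit{positions} $n$ and $-n$. If $M$ is finite, positions are read
modulo $2M$ and represented in $(-M,M]$. The reflections act on the left by
$n\mapsto2j-1-n$. Call the corresponding positive root $\gamma_j$, with $j$
read modulo $M$. One reflection order is
$\gamma_1<\gamma_2<\cdots<\gamma_{-1}<\gamma_0$, and exchanging $s$ and $t$
reverses it. The element in position $n\geqslant0$ has inversion set
$\{\gamma_1,\dots,\gamma_n\}$. There is an edge from $y$ to $y'$ exactly when
$l(y')-l(y)$ is positive and odd.

\begin{lemma}\label{dihedral}
In a dihedral group with either reflection order, let $y\to y'$ be an edge with
label $\beta$ and height $h$, and let $y'\leqslant z$. For $v\leqslant z$ let
$n_\beta(v)$ be the number of edges $v\to v'\leqslant z$ with label $<\beta$.
\begin{enumerate}
\item[(i)] We have $n_\beta(y)=h+n_\beta(y')$.
\item[(ii)] Suppose that there is a path from $y'$ to $z$ with $k$ edges, whose
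labels decrease and are $<\beta$. Then there is a path from $y$ to some
$z'\leqslant z$ with $k'$ edges, whose labels decrease and are $<\beta$, such
that $l(z')+k'\geqslant l(z)+k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we treat both orders, so we may assume that $y'$ has positive position.
First take the order beginning with $\gamma_1$. Identify elements with their
positions, so that the edge $v\to v'$ has label $\gamma_{(v+v'+1)/2}$. The
edges at $y$ that precede $\beta$ end at the $h$ positions
$|y|+1,|y|+3,\dots,y'-2$. No edge leaving $y'$ precedes $\beta$. This proves
(i) for this order. The total number of edges $v\to v'\leqslant z$ is
$l(z)-l(v)$. Hence the number of edges at $y$ that follow $\beta$ is
$l(z)-l(y)-1-h=h+l(z)-l(y')$, which is (i) for the other order.

Next, the paths from $v$ that stay below $z$ and have decreasing labels
$<\beta$ have total weight $q^{n_\beta(v)}$. This follows by admitting the
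finitely many labels one at a time, in increasing order. Indeed, by (i) a new
edge at $v$ changes the total from $q^n$ to $q^n+(q-1)q^n$. So the largest
value of (length of the endpoint) $+$ (number of edges) on these paths is
$l(v)+2n_\beta(v)$. By (i) this value at $y$ is one less than at $y'$, and (ii)
follows.
\end{proof}

\begin{lemma}\label{base}
Let $y\to y'$ be an edge in $I$ with label $\beta$. Write $y'=usu'$ with
$s\in S$, with lengths adding and with $r_\beta=usu^{-1}$. Let
$\lambda_0=u\xi+us\xi$.
\begin{enumerate}
\item[(i)] The functional $\lambda_0$ vanishes on $\beta$, is negative on
$N(u)$, and is positive on all other positive roots.
\item[(ii)] If $C$ is the chamber of $u\xi$, then $c_C(y')\leqslant c_C(y)+1$.
\item[(iii)] Let $\gamma\in N(u)\cap E(y)$, and let $U$ be the plane spanned by
$\beta$ and $\gamma$. Then $l_U(y')>l_U(y)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
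The factorization exists by the strong exchange property, and $y=uu'$. Part (i)
holds because $N(us)=N(u)\cup\{\beta\}$ and $r_\beta$ fixes $\lambda_0$.

For (ii), note that $N(u)\subseteq N(y')$, so $c_C(y')=l(y')$ by (b). Let
$u=s_1\cdots s_r$ be reduced, and let $\beta_i=s_1\cdots s_{i-1}\alpha_i$,
where $\alpha_i$ is the simple root of $s_i$. There is a gallery from $C_+$ to
$C$ that crosses, in order, those $\beta_i$ that lie in $A$. Hence $F_C(y)$ is
the total weight of the paths from $y$ in $I$ whose labels form a subsequence
of $\beta_r,\dots,\beta_1$.

Put $v_r=u'$, let $v_{i-1}$ be the longer of $v_i$ and $s_iv_i$, and put
$y_i=s_1\cdots s_iv_i$. Thus $y_r=y$. If $s_iv_i>v_i$ then $y_{i-1}=y_i$.
Otherwise $y_{i-1}=r_{\beta_i}y_i$ and $y_i^{-1}\beta_i=-v_i^{-1}\alpha_i>0$,
so $y_i\to y_{i-1}$ is an edge. The second case occurs
$k=l(u)+l(u')-l(v_0)$ times. We obtain a path with $k$ edges from $y$ to
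$y_0=v_0$. Since $v_0$ is the product of a subword of a reduced word for $y'$,
the path lies in $I$. Therefore $c_C(y)\geqslant l(v_0)+k=l(y')-1$.

For (iii), the sets $N(u)\cap U\subset N(us)\cap U\subseteq N(y')\cap U$ are
nonempty inversion sets in $W_U$. We may choose the coordinates so that they
are $\{\gamma_1,\dots,\gamma_{j-1}\}$, $\{\gamma_1,\dots,\gamma_j\}$ and
$\{\gamma_1,\dots,\gamma_n\}$, with $2\leqslant j\leqslant n$. Then
$\beta=\gamma_j$, and $y'$ and $y$ have positions $n$ and $2j-1-n$. If
$|2j-1-n|=n-1$ then $j=n$. But then $N(y)\cap U=N(u)\cap U$ contains $\gamma$,
contrary to $\gamma\in E(y)$.
\end{proof}

\begin{lemma}\label{cover}
Let $U$ be a subspace of $V$. Let $\lambda\in V^*$ vanish on $U$ but on no root
of $A\setminus U$, and let $C_0$ be the chamber of $\lambda+\varepsilon\xi$ for
small $\varepsilon>0$. Let $z\to z'$ be an edge in $I$ with label $\gamma\in U$
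and with $l_U(z')=l_U(z)+1$. Then there is an exit $(C,\gamma)$ such that
\[ N(C)\supseteq N(C_0),\qquad N(C)\cap E(z)=N(C_0)\cap E(z). \]
If (\ref{key}) holds for $z$ and this exit, then
$c_{C_0}(z')\leqslant c_{C_0}(z)+1$.
\end{lemma}

\begin{proof}
Let $z_0$ be the shortest element of $W_Uz$. Write $z'=usu'z_0$ and $z=uu'z_0$
with $u,u'\in W_U$, with $s$ a simple reflection of $W_U$, and with the lengths
in $usu'$ adding in $W_U$. Since $l_U(z)=l_U(z')-1$, the lengths in $uu'$ also
add. Thus $N(u)\cap U\subseteq N(z)$.

Let $C$ and $C'$ be the chambers of $\lambda+\varepsilon u\xi$ and
$\lambda+\varepsilon us\xi$. Then $N(C)=N(C_0)\cup(N(u)\cap U\cap A)$, and
$N(C')$ is the disjoint union of $N(C)$ and $\{\gamma\}$. So $(C,\gamma)$ is an
exit with the stated properties. Finally (a), (\ref{key}) and (b) give
\[ c_{C_0}(z')\leqslant c_C(z')\leqslant c_C(z)+1=c_{C_0}(z)+1. \qedhere \]
\end{proof}

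\begin{proof}[Proof of Proposition~\ref{krull}]
For each edge in $I$ fix $u$ and $\lambda_0$ as in Lemma~\ref{base}. We prove
(\ref{key}) for all triples $(y,C,\beta)$ by lexicographic induction on three
quantities:
\begin{enumerate}
\item[(1)] $l(w)-l(y)$;
\item[(2)] $|N(C)\cap E(y)|$;
\item[(3)] the number of hyperplanes of the arrangement separating $C$ from
$u\xi$.
\end{enumerate}
Put $y'=r_\beta y$. If the third quantity is zero, Lemma~\ref{base}(ii)
applies.

Otherwise, by Lemma~\ref{base}(i), the point $\lambda_0\in\beta^\perp$ is
outside the closed facet $\overline C\cap\beta^\perp$. So this facet has a
boundary face, of codimension two in $V^*$, whose span separates the facet from
$\lambda_0$ inside $\beta^\perp$. Let $\lambda$ be a point in the relative
interior of this face. Let $U$ be the plane annihilating the face, and let
$C_0$ be as in Lemma~\ref{cover}. Every root of $A\cap U$ other than $\beta$
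has opposite signs on $C$ and on $\lambda_0$. For one of the two reflection
orders of $W_U$, which we now fix,
\[ N(C)=N(C_0)\cup\{\gamma\in A\cap U\mid\gamma<\beta\}. \]
Applying (\ref{trop}) along the gallery from $C_0$ to $C$, we get for every
$v\in I$
\begin{equation}\label{local}
  c_C(v)=\max\bigl(c_{C_0}(z)+k\bigr).
\end{equation}
Here the maximum is over the paths in $I$ starting at $v$ whose labels lie in
$U$, decrease and are $<\beta$. The path ends at $z$ and has $k\geqslant0$
edges.

\textit{Suppose first that some $\gamma\in E(y)\cap U$ satisfies
$\gamma<\beta$.} Then $|N(C_0)\cap E(y)|<|N(C)\cap E(y)|$. Consider a covering
relation $z\to z'$ of $\leqslant_U$ with $y\leqslant_Uz$ and $z'\in I$. The
inductive hypothesis applies to $z$ and the exit provided by Lemma~\ref{cover}.
Indeed quantity (1) is smaller if $z\neq y$, and quantity (2) is smaller if
$z=y$. Hence $c_{C_0}(z')\leqslant c_{C_0}(z)+1$. In other words,
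$c_{C_0}-l_U$ is weakly decreasing on $\{z\in I\mid y\leqslant_Uz\}$.

Take a path from $y'$ that attains the maximum in (\ref{local}), with endpoint
$z$ and $k$ edges. Lemma~\ref{dihedral}(ii), applied in $W_U$, gives a path
from $y$ to some $z'\leqslant_Uz$ with $k'$ edges and
$l_U(z')+k'\geqslant l_U(z)+k-1$. Therefore
\[ c_C(y)\geqslant c_{C_0}(z')+k'
   \geqslant c_{C_0}(z)-l_U(z)+l_U(z')+k'
   \geqslant c_{C_0}(z)+k-1=c_C(y')-1. \]

\textit{Now suppose that no $\gamma\in E(y)\cap U$ satisfies $\gamma<\beta$.}
Lemma~\ref{dihedral}(i) with $z=y'$ shows that $l_U(y')=l_U(y)+1$. If some
$\gamma\in E(y)\cap U$ were $>\beta$, it would be positive on $C$ and hence
negative on $\lambda_0$. Then $\gamma\in N(u)$, contradicting
Lemma~\ref{base}(iii). So $E(y)\cap U=\{\beta\}$. Lemma~\ref{dihedral}(i), used
for both orders, then shows that $E(y')\cap U$ is empty.

Let $C'$ be the chamber adjacent to $\lambda$ with
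$N(C')=N(C_0)\cup\{\gamma\in A\cap U\mid\gamma>\beta\}$. Then $(C',\beta)$ is
an exit. By (b) we have $c_{C'}(y)=c_C(y)$ and $c_{C'}(y')=c_C(y')$. Passing
from $C$ to $C'$ leaves (1) and (2) unchanged. It decreases (3), because $C$
and $C'$ differ exactly on the roots of $A\cap U$ other than $\beta$, and these
all separate $C$ from $u\xi$. The inductive hypothesis completes the proof.
\end{proof}

\begin{proposition}\label{degrees}
Let $y\in I$, let $C$ be a chamber, and let $a=\deg F_C(y)$. Then
\begin{enumerate}
\item[(i)] $F_C(y)\succeq q^a$ and $a\leqslant|N(C)\cap E(y)|$;
\item[(ii)] $\deg F_C(y)+\deg F_{-C}(y)\geqslant l(w)-l(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i) for all $y$ by induction on $|N(C)|$. It is clear for $C_+$.
Assume it for $C$, and cross an exit $(C,\beta)$ to reach $C'$. There is
nothing to prove at $y$ unless the degree increases. In that case
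$\beta\in E(y)$, and Proposition~\ref{krull} forces
$h+\deg F_C(r_\beta y)=a$. So the new degree is $a+1$, and
$F_{C'}(y)\succeq q^a+(q-1)q^a=q^{a+1}$.

Part (ii) says that $c_C(y)+c_{-C}(y)\geqslant2l(w)$. This is clear for $y=w$,
and we use downward induction. If $y<w$ then $E(y)$ is not empty. Consider the
region cut out by the hyperplanes of $E(y)$ that contains $C$. By (b) we may
move $C$ within this region, so that it has a wall $\beta^\perp$ with
$\beta\in E(y)$. Exchanging $C$ and $-C$ if necessary, we may assume that
$(C,\beta)$ is an exit. Let $y'=r_\beta y$. Then $c_C(y)\geqslant c_C(y')-1$ by
Proposition~\ref{krull}. The chamber $-C$ is entered through an exit with root
$\beta$, and this crossing does not change the value at $y'$. So
$c_{-C}(y)\geqslant c_{-C}(y')+1$ by (\ref{trop}). Add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{monotone}]
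Take a minimal gallery from $C_+$ to $-C_+$. Let $\beta_1,\dots,\beta_n$ be the
roots of $E(x)$, in the order in which they are crossed. Let $C_i$ be the
chamber just before $\beta_i$ is crossed, let $y_i=r_{\beta_i}x$, and let $h_i$
be the height of $x\to y_i$. Put
\[ G_i=q^{h_i}F_{C_i}(y_i),\qquad G_i'=q^{h_i}F_{-C_i}(y_i), \]
and let $p_i$, $p_i'$ be their degrees. The negatives of the chambers, taken in
reverse order, form another minimal gallery from $C_+$ to $-C_+$. Crossing
$\beta_i$ does not change the value at $y_i$. So the two galleries give
\begin{equation}\label{two}
  F_{x,w}=1+(q-1)\sum_iG_i=1+(q-1)\sum_iG_i'.
\end{equation}
By Proposition~\ref{degrees},
\[ G_i\succeq q^{p_i},\qquad G_i'\succeq q^{p_i'},\qquad
   p_i+p_i'\geqslant2h_i+l(w)-l(y_i)=d-1. \]

Along the first gallery $\deg F_C(x)$ goes from $0$ to $\deg F_{x,w}=d$. By
Proposition~\ref{krull} it rises by one at a time. So there is a set $J$ of $d$
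indices at which it rises, and the $p_i$ with $i\in J$ are $0,1,\dots,d-1$. In
particular $\delta_{x,w}=n-d\geqslant0$. Since
$1+(q-1)\sum_{i\in J}q^{p_i}=q^d$, we have
\begin{equation}\label{dev}
  D_{x,w}=(q-1)\sum_{i\in J}(G_i-q^{p_i})+(q-1)\sum_{i\notin J}G_i.
\end{equation}

Now let $x\to y$ be an edge in $I$, with label $\beta$ and height $h$. Let
$\lambda_0$ be the point given by Lemma~\ref{base} for this edge. It is
positive on $E(y)$ and lies on no hyperplane except $\beta^\perp$. So there is
an exit $(C,\beta)$ whose facet contains $-\lambda_0$, and $E(y)\subseteq N(C)$.
By (b), $F_C(y)=F_{y,w}$. Every exit is crossed by some minimal gallery from
$C_+$ to $-C_+$, so we may assume that $(C,\beta)=(C_{i_0},\beta_{i_0})$. Then
\[ G_{i_0}-q^{p_{i_0}}=q^hD_{y,w}, \]
and (\ref{dev}) gives Theorem~\ref{monotone}.

For Theorem~\ref{main} we add the two expressions in (\ref{two}). We have
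$q^{a+1}\succeq q^a$. For $a\leqslant b$ we also have
$q^a+q^{b+1}\succeq q^{a+1}+q^b$, since the difference is $(q-1)(q^b-q^a)$.
Therefore
\[ q^{p_i}+q^{p_i'}\succeq q^{p_i}+q^{d-1-p_i}\quad(i\in J),\qquad
   q^{p_i}+q^{p_i'}\succeq q^m+q^{m'}\quad(i\notin J). \]
Summing over $i$, and keeping the surplus at $i_0$, we obtain
\begin{equation}\label{refined}
  2D_{x,w}\succeq\delta_{x,w}(q-1)(q^m+q^{m'})+(q-1)q^hD_{y,w}.
\end{equation}
Since $D_{y,w}\succeq0$ by Proposition~\ref{degrees}(i), this proves
(\ref{bound}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equality}]
Write $P_{x,w}=1+\sum_{i=1}^ma_iq^i$, and recall from \cite{KL} that
$q^dP_{x,w}(q^{-1})=\sum_yR_{x,y}P_{y,w}$. If $P_{y,w}=1$ for all
$x<y\leqslant w$, this identity becomes
\begin{equation}\label{isolated}
  D_{x,w}=\sum_{i=1}^ma_i\,(q^{d-i}-q^i).
\end{equation}

Suppose that equality holds in (\ref{bound}). By (\ref{refined}), $D_{y,w}=0$
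for every edge $x\to y$ in $I$. By Theorem~\ref{monotone} the same is true for
all $x<y\leqslant w$. Downward induction with (\ref{isolated}) gives
$P_{y,w}=1$ for these $y$. The right side of (\ref{bound}) is divisible by
$q^m$, so (\ref{isolated}) shows that $a_i=0$ for $0<i<m$.

Conversely, under these conditions $D_{x,w}=a(q^{d-m}-q^m)$ for some constant
$a$. Differentiating at $q=1$ gives $\delta_{x,w}=a(d-2m)$. Since $d-2m$ is $1$
or $2$, the two sides of (\ref{bound}) agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Let $D_C(y)=F_C(y)-q^{\deg F_C(y)}$. We claim that if $\rho\geqslant r$, then
$(q-1)^{r+1}$ divides $D_C(x)$ for every chamber $C$. For $r=0$ this holds
because $F_C(x)$ has the value $1$ at $q=1$. Let $r\geqslant1$, and take a
minimal gallery from $C_+$ to $-C_+$ through $C$. Since $\delta_{x,w}=0$, every
index lies in $J$. As in (\ref{dev}),
\[ D_C(x)=(q-1)\sum_{\beta_i\in N(C)}q^{h_i}D_{C_i}(y_i). \]
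No path from $y_i$ with fewer than $r-1$ edges reaches a positive defect, so
the claim follows by induction. Taking $C=-C_+$ gives the first assertion.

Now let $\rho$ be finite. Choose a path with $\rho$ edges from $x$ to some $y$
with $\delta_{y,w}>0$, and let $H$ be the sum of the heights of its edges. Then
$l(w)-l(y)=d-\rho-2H$. Theorems~\ref{monotone} and~\ref{main} give
\[ 2D_{x,w}\succeq2(q-1)^\rho q^HD_{y,w}
   \succeq(q-1)^{\rho+1}q^{\lceil(d-\rho-1)/2\rceil}. \]
The coefficient of $(q-1)^k$ on the right is positive throughout the stated
range.
\end{proof}

\section{Reflection subgroups and the defect}\label{subgroups}

Let $U$ be any subspace of $V$. The elements $y\leqslant w$ with
$x\leqslant_Uy$ form the \textit{slice} through $x$. A slice may have several
maximal elements. The next result bounds the length of each of them from below.
When $U=0$ it is Deodhar's inequality.

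\begin{theorem}\label{relative}
Let $x\leqslant w$ in any Coxeter group, and let $v$ be a
$\leqslant_U$-maximal element of the slice through $x$. Then
\[ |E(x)\setminus U|\geqslant\bigl(l(w)-l(x)\bigr)-\bigl(l_U(v)-l_U(x)\bigr). \]
\end{theorem}

\begin{proof}
Choose $\lambda$ vanishing on $U$ and on no root of $A\setminus U$. Let $C_0$
and $C_1$ be the chambers of $\lambda+\varepsilon\xi$ and
$-\lambda+\varepsilon\xi$. Then $N(C_0)$ and $N(C_1)$ partition $A\setminus U$.
The chambers $C_1$ and $-C_0$ differ only on roots in $U$, and $E(v)\cap U$ is
empty because $v$ is maximal. So (b) and Proposition~\ref{degrees}(ii) give
\[ c_{C_0}(v)+c_{C_1}(v)\geqslant2l(w). \]
Join $x$ to $v$ by a chain of covering relations of $\leqslant_U$. By
Lemma~\ref{cover} and Proposition~\ref{krull}, for $i=0,1$ we have
\[ c_{C_i}(x)\geqslant c_{C_i}(v)-\bigl(l_U(v)-l_U(x)\bigr). \]
On the other hand $c_{C_i}(x)\leqslant l(x)+2|N(C_i)\cap E(x)|$ by
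Proposition~\ref{degrees}(i). Adding the inequalities for $i=0$ and $i=1$
proves the theorem.
\end{proof}

Let $\delta^U_{x,v}$ be the defect of the pair $x\leqslant_Uv$, computed in the
Coxeter group $W_U$.

\begin{corollary}\label{pure}
For $v$ as in Theorem~\ref{relative} we have
$\delta^U_{x,v}\leqslant\delta_{x,w}$. If $\delta_{x,w}=0$, then every maximal
element $v$ of the slice satisfies $l_U(v)-l_U(x)=|E(x)\cap U|$.
\end{corollary}

\begin{proof}
We have
\[ \delta_{x,w}\geqslant|E(x)\cap U|-\bigl(l_U(v)-l_U(x)\bigr)
   \geqslant\delta^U_{x,v}\geqslant0. \]
The first inequality is Theorem~\ref{relative}. The second holds because the
interval from $x$ to $v$ in $\leqslant_U$ lies in $I$. The third is
Theorem~\ref{main}, applied in a finitely generated parabolic subgroup of
$W_U$.
\end{proof}

For crystallographic groups the second assertion is due to Gaetz and
Gao~\cite[Section~4]{GG}. They deduce it from the Cohen-Macaulay property of
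Schubert varieties. It is one of two geometric inputs to their reduction of the
Lookup Conjecture to rank three. The other is the following statement, which
they prove in the crystallographic case.

\begin{conjecture}
Let $W$ be any Coxeter group, and suppose that $\delta_{x,w}=0$. Then any two
maximal elements of a slice through $x$ are joined by a sequence of maximal
elements in which consecutive terms cover a common element of the slice.
\end{conjecture}

We have not been able to prove this. The degrees of the polynomials $F_C(y)$
play the part of dimensions, and it is not clear to us how to recover from them
the way in which the components of a slice meet.

\end{document}
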